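# Deep inelastic events containing an isolated forward photon at next-to-leading logarithmic accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the complete $O(\alpha_S)$ correction to the BFKL vertex for an isolated forward photon. The one-loop part is given in closed form. The real emission part, which includes the gluon-initiated channel, is reduced to convergent integrals of explicit functions. This raises the description of DIS + $\gamma$ events from leading to next-to-leading $\log 1/x$ accuracy. We also obtain the term in the vertex that produces a single-spin asymmetry.

## 1. Introduction

At small Bjorken $x$ the perturbation series for deep inelastic scattering (DIS) contains powers of $\alpha_S\log 1/x$, which are summed by the BFKL equation [1]. In the inclusive structure function their effect is hard to separate from the non-perturbative input. Mueller [2] therefore proposed to tag a forward jet, so that the gluon chain has a hard scale at each end. Kwieciński, Lang and Martin [3] replaced the jet by a forward photon, which is easier to measure near the proton remnants, and calculated the rate at leading logarithmic accuracy.

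At that accuracy neither the scale of the coupling nor the energy scale in the logarithms is determined, and the gluon distribution of the proton does not contribute. A next-to-leading logarithmic (NLL) prediction needs the next-to-leading order (NLO) corrections to the kernel, to the virtual photon impact factor and to the forward vertex. The first two have been calculated [4, 5]. The third is known for jets [6, 7], light hadrons [8] and some quarkonium states [9] but, as far as we know, not for an isolated photon.

The closest earlier work is that of Taels [10], who calculated $\gamma^*$ + jet production at NLO in the shock-wave formalism and noted that the real photon limit can be taken. That calculation covers the quark channel and leaves the loop corrections as integrals. Tree-level production of a forward photon with two partons was studied in ref. [11]. Byrne [12] extracted the one-loop $q\bar qg$–Reggeon vertex from five-parton amplitudes, and we use the same strategy for the photon. A related method for one-loop amplitudes with an off-shell gluon is developed in ref. [13].

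Here we obtain the NLO photon vertex in both partonic channels, for any cone size, in the scheme that matches the standard NLO kernel. The factorization formula is given in Section 2 and the isolation cut in Section 3. The virtual and real corrections are derived in Sections 4 and 5. They are combined in Section 6, where eqs. (27) and (28) are our main result. Section 7 discusses its scope.

## 2. QCD formula for DIS + $\gamma$ beyond leading logarithms

We take the proton along the positive $z$ axis and the virtual photon along the negative one. A parton carrying a fraction $x_0$ of the proton momentum absorbs a Reggeized gluon of transverse momentum $k$. Transverse vectors are written as complex numbers, with $p\cdot q={\rm Re}\,(pq^*)$. A particle with four-momentum $k_i$ has transverse momentum $p_i$ and carries a fraction $z_i$ of the parton's light-cone momentum. We define

$$v_i=p_i/z_i,\qquad v_{ij}=v_i-v_j,\qquad\text{so that}\quad 2k_i\cdot k_j=z_iz_j|v_{ij}|^2 .\tag{1}$$

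For the photon we write $p_\gamma=p$, $z_\gamma=z=x_\gamma/x_0$ and $\bar z=1-z$.

We rely on NLL high energy factorization [14], combined with collinear factorization for the incoming parton as in refs. [6, 7]. For $x\ll x_\gamma$ and $i=T,L$ it gives

$$\frac{\partial^2F_i}{\partial x_\gamma\,\partial|p|^2}=\frac{\alpha\alpha_SC_F}{2\pi^2}\int_{x_\gamma}^1\frac{dx_0}{x_0}\int\frac{d^2k}{\pi|k|^4}\,\Phi_i\Big(\frac{x}{x_0},|k|^2,Q^2\Big)\sum_qe_q^2\big[(q+\bar q)\,h_q+g\,h_g\big].\tag{2}$$

Here $\alpha_S=\alpha_S(\mu_R^2)$, and the $\overline{\rm MS}$ parton distributions are taken at $(x_0,\mu_F^2)$. There are $N$ colours and $n_f$ massless flavours. The gluon chain is described by

$$\Phi_i=\frac{Q^2|k|^2}{4\pi\alpha\sqrt{N^2-1}}\int\frac{d^2k'}{|k'|^2}\,I_i(k',s_0)\int\frac{d\omega}{2\pi i}\Big(\frac{x_0Q^2}{x\,s_0}\Big)^{\omega}G_\omega(k,k'),\tag{3}$$

where $G_\omega$ is the NLL Green function, $I_i$ is the NLO impact factor of the virtual photon and $s_0$ is an arbitrary energy scale. The normalization and scheme are those of eqs. (7), (8) and (13) of ref. [7]. The same $\Phi_i$ enters DIS + jet, and we take it as given.

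The functions to be calculated are

$$h_q=B+\frac{\alpha_S}{2\pi}h_q^{(1)},\qquad h_g=\frac{\alpha_S}{2\pi}h_g^{(1)} .$$

The Born term is

$$B(z,k)=\frac{1+\bar z^2}{z}\,\frac{z^2|k|^2}{|p|^2|\Delta|^2}\,\Theta_2,\qquad\Delta=p-zk,\tag{4}$$

where $\Theta_n$ imposes the cuts on an $n$-particle final state. Keeping only $B$ in (2) gives eq. (4) of ref. [3]. We omit the arguments of $B$ when they are $(z,k)$.

The NLO impact factor is defined as follows [7, 14]. The virtual part is multiplied by $(s_0/|k|^2)^{\omega_g}$, where $\omega_g$ is the one-loop gluon trajectory. A real gluon, with fraction $\xi$ and transverse momentum $l$, is integrated over $\xi>|l|^2/s_\Lambda$ with $s_\Lambda\to\infty$. The emission already contained in the Green function is then removed by subtracting $\frac12\int_lH\ln(s_\Lambda^2/|l|^2s_0)$, where

$$H=\frac{2N|k|^2}{|l|^2|k-l|^2}\,B(z,k-l).\tag{5}$$

The symbol $\int_l$ stands for $\int d^2l/\pi$, or $(2\pi\mu)^{2\epsilon}\int d^{2-2\epsilon}l/\pi$ in $4-2\epsilon$ dimensions. Let ${\cal R}_q$ be the real emission density, which we shall find tends to $H/\xi$ as $\xi\to0$. Then $s_\Lambda$ cancels, and the real contribution to $h_q^{(1)}$ is

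$$\int_0^{\bar z}d\xi\int_l\Big({\cal R}_q\Theta_3-\frac H\xi\Big)+\int_lH\ln\frac{\bar z\sqrt{s_0}}{|l|}.\tag{6}$$

## 3. Cuts to isolate the photon

In ref. [3] no parton is allowed inside a cone around the photon. At NLO this would also veto arbitrarily soft gluons, and so would not be infrared safe. We use instead Frixione's criterion [15],

$$\sum_j|p_j|\,\theta(r-r_j)\le\epsilon_h|p|\Big(\frac{1-\cos r}{1-\cos R}\Big)^{n}\qquad\text{for all } r\le R,\tag{7}$$

with $\epsilon_h,n>0$. Here $r_j=|\ln(v_j/v_\gamma)|$ is the distance of parton $j$ from the photon in rapidity and azimuth.

Only soft partons can approach the photon, so the quark–photon collinear singularity is removed and there is no fragmentation contribution. At Born level (7) becomes a fixed cone as $\epsilon_h\to0$. The hemisphere and beam-angle cuts of ref. [3] involve no partons and carry over unchanged.

Apart from the removal of this singularity, we use only the property that $\Theta_3\to\Theta_2$ in the soft and collinear limits. Any infrared-safe jet requirement may therefore be included in $\Theta_n$.

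## 4. Virtual corrections to the photon vertex

We start from Signer's one-loop amplitude [16] for $0\to\bar q_1^-q_2^+\bar Q_3^-Q_4^+\gamma_5^+$, with the photon attached to the $q$ line. Only its colour-octet exchange part interferes with the tree amplitude, which is proportional to $\langle13\rangle^2/(\langle34\rangle\langle15\rangle\langle25\rangle)$. With $t=s_{34}$, define

$$a=\frac{s_{15}}t,\quad b=\frac{s_{25}}t,\quad c=\frac{s_{12}}t,\quad\sigma=\frac{\langle15\rangle\langle23\rangle}{\langle13\rangle\langle25\rangle},\quad\rho=1-\sigma,\quad X=\sigma b,$$

so that $a+b+c=1$. We also need

$$L_0(r)=\frac{\ln r}{1-r},\qquad L_1(r)=\frac{L_0(r)+1}{1-r},$$

$${\rm Ls}(r,r')={\rm Li}_2(1-r)+{\rm Li}_2(1-r')+\ln r\ln r'-\frac{\pi^2}6 .$$

Let $F_{ijk}={\rm Ls}(s_{ij}/s_{mn},s_{jk}/s_{mn})$, where $m,n$ are the two remaining labels. Finally ${\cal P}_{ij}=(-\mu^2/s_{ij})^\epsilon$, ${\cal P}={\cal P}_{34}$ and $c_\Gamma=(4\pi)^\epsilon\Gamma(1+\epsilon)\Gamma^2(1-\epsilon)/\Gamma(1-2\epsilon)$.

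The unrenormalized one-loop amplitude, divided by the tree, is

$$\frac{\alpha_Sc_\Gamma}{4\pi}\Big[Nr_1-\frac{r_2}N-\Big(N-\frac2N\Big)r_3+r_4\Big].\tag{8}$$

The term $r_3$ is the abelian two-gluon exchange. The term $r_4$ contains the quark loops and the abelian vertex correction on the $Q$ line, and is the same as in elastic scattering.

The other two terms are given by eqs. (31) and (35) of ref. [16]. We eliminate the spinors of parton 4 with the momentum conservation identities

$$\langle12\rangle[24]\langle43\rangle=t\langle13\rangle(X-1+a),\qquad\langle15\rangle[54]\langle43\rangle=-t\langle13\rangle(a+X).$$

In dimensional reduction the two terms then read

$$\begin{aligned}r_1={}&-\frac{{\cal P}_{13}+{\cal P}_{24}}{\epsilon^2}+\frac{2{\cal P}}{3\epsilon}+\frac{29}{18}-F_{134}-F_{243}-F_{315}-F_{425}\\&+XL_0(a)+\tfrac12X^2L_1(a)-X+\tfrac12(1-a),\end{aligned}\tag{9}$$

$$r_2={\cal P}\Big[-\frac1{\epsilon^2}-\frac3{2\epsilon}-\frac72+\frac{\ln c}\epsilon+w_2\Big],\tag{10}$$

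where

$$\begin{aligned}w_2={}&-\tfrac12\ln^2c-{\rm Ls}(c,b)-\rho^2\,{\rm Ls}(c,a)+(1-\rho^2)\,b\,L_0(a)-\tfrac12X^2L_1(a)\\&+\rho XL_0(c)+\rho b(a+X)L_1(c)-\tfrac12a .\end{aligned}\tag{11}$$

We now let the $qQ$ energy squared, $s$, become large at fixed $t=-|k|^2$. The spinor of parton 3 aligns with the negative $z$ axis, and $\langle ij\rangle\propto\sqrt{z_iz_j}\,v_{ij}$ for the forward particles. The kinematics are described by

$$a_1=\frac{|p|^2}{z|k|^2},\qquad b_1=-\frac{|\Delta|^2}{z\bar z|k|^2},\qquad c=\frac{|k-p|^2}{\bar z|k|^2},\qquad\sigma_1=\frac{\bar zp}{\Delta},\tag{12}$$

with $\ln b_1=\ln|b_1|-i\pi$.

There are two helicity configurations. The second follows from the first by $1\leftrightarrow2$, $3\leftrightarrow4$ [16].

| | photon and quark helicities | $(a,b,\sigma)$ | $(s_{13},s_{24})$ | Born weight |
|---|---|---|---|---|
| I | equal | $(a_1,b_1,\sigma_1)$ | $(s,\bar zs)$ | $1$ |
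| II | opposite | $(b_1,a_1,1/\sigma_1)$ | $(\bar zs,s)$ | $\bar z^2$ |

Reversing all the helicities conjugates $\sigma$ and changes nothing else.

The function $r_2$ does not depend on $s$. In $r_1$ we put $\ell_{ij}=\ln(s_{ij}/t)$ and $\delta=\ell_{24}-\ell_{13}$, and use ${\rm Li}_2(1-r)+{\rm Li}_2(1-1/r)=-\frac12\ln^2r$. For large $s$ this gives

$$F_{134}\to-\frac{\pi^2}3-\frac{\ell_{13}^2}2-{\rm Li}_2(1-b),\qquad F_{243}\to-\frac{\pi^2}3-\frac{\ell_{24}^2}2-{\rm Li}_2(1-a),$$

$$F_{315}+F_{425}\to\frac{\delta^2}2+\delta\ln\frac ba .\tag{13}$$

The double logarithms of $s$ cancel against those from the expansion of ${\cal P}_{13}$ and ${\cal P}_{24}$. In both configurations we are left with

$$r_1\to{\cal P}\Big[-\frac2{\epsilon^2}+\frac2\epsilon\ln\frac st+\frac2{3\epsilon}+\frac{19}9+\pi^2+\frac{\ln\bar z}\epsilon+w_1\Big],\tag{14}$$

$$\begin{aligned}w_1={}&{\rm Li}_2(1-a)+{\rm Li}_2(1-b)-\frac{\pi^2}3-\tfrac12\ln^2\bar z-\ln\bar z\,\ln\frac{b_1}{a_1}\\&+XL_0(a)+\tfrac12X^2L_1(a)-X-\tfrac12a .\end{aligned}\tag{15}$$

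Up to inverse powers of $s$, the function $r_3$ of ref. [16] consists of the double-pole and $F$ terms of (9), minus the same terms with $3\leftrightarrow4$. By (13) it therefore tends to $-2\pi i{\cal P}/\epsilon$. This is the Coulomb phase of elastic scattering.

If the last two terms are dropped from (10) and from (14), expression (8) becomes the Regge limit of the elastic $qQ$ amplitude [17]. The trajectory and the $Q$ vertex are common to the two processes. The dropped terms are therefore the difference between the one-loop factors of the $q\to q\gamma$ and $q\to q$ Reggeon vertices. This difference is the same in conventional dimensional regularization, because the change of scheme depends only on the coloured external partons and the power of $\alpha_S$ [17].

Adding the elastic quark vertex, eqs. (35) and (36) of ref. [7], we find that the virtual part of $h_q^{(1)}$ is

$$\begin{aligned}c_\Gamma{\cal P}B\Big\{&-\frac{2C_F}{\epsilon^2}+\frac1\epsilon\Big[\frac{\beta_0}2-3C_F+N\ln\frac{\bar zs_0}{|k|^2}-\frac{\ln c}N\Big]\\&+\Big(\frac{85}{18}+\frac{\pi^2}2\Big)N-\frac59n_f-8C_F+W\Big\},\end{aligned}\tag{16}$$

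where $\beta_0=(11N-2n_f)/3$ and

$$W=\frac{w_{\rm I}+\bar z^2w_{\rm II}}{1+\bar z^2},\qquad w=Nw_1-\frac{w_2}N .\tag{17}$$

The average over the quark helicity means that, in $W$, we take the real part of each logarithm and dilogarithm and, separately, the real part of its coefficient. We also take the real part of the rational terms.

Two limits test this result. For $\Delta\to0$ we have $a_1\to z$ and $c\to\bar z$. Although $w_1$ and $w_2$ come from different sets of graphs, both then tend to

$$-\ln\bar z\ln b_1-\tfrac12\ln^2\bar z-{\rm Li}_2(z),$$

with an extra $-z/2$ in configuration I. The poles also agree, so the correction is proportional to $N-1/N=2C_F$, as factorization of the splitting $q\to q\gamma$ requires.

For $\bar z\to0$ at fixed transverse momenta, configuration I dominates. The $\ln^2\bar z$ terms cancel, and the coefficient of $\ln\bar z$ in the difference of the two vertices is $2N/\epsilon-2C_F(1/\epsilon-\ln a_1)$. This is the gluon trajectory at $|k|^2$ minus the quark trajectory [18] at $|p|^2$, as expected when a Reggeized quark is exchanged between the photon and the outgoing quark.

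## 5. Real corrections to the photon vertex

Consider a positive-helicity quark line that enters as particle 0, emits a photon and a gluon, and leaves as $q$. Then

$$z_0=z_q+z_\gamma+z_g,\qquad z_0v_0+k=z_qv_q+z_\gamma v_\gamma+z_gv_g .$$

In the gauge $A^+=0$ the quark evolves with the light-cone Hamiltonian $(p-A)^*z^{-1}(p-A)+A^-$ [19]. This gives the following rules.

- A line of four-momentum $K$ and fraction $z_K$ has propagator $z_K/K^2$.
- Emission of a boson $i$ gives $v_i^*-v_{\rm out}^*$ for helicity $+$, and $v_i-v_{\rm in}$ for helicity $-$. Here "in" and "out" refer to the quark before and after the vertex.
- A $+$ boson followed directly by a $-$ boson has in addition a contact term $1/z_K$, where $K$ is the line between them.
- The Reggeon couples to a quark or gluon through its colour generator alone. Its polarization is the gauge vector, so the instantaneous terms next to it vanish.

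A single emission before the Reggeon vertex gives a factor $\psi$, and one after it gives a factor $\varphi$, where

$$\psi_i^+=-\frac1{z_iv_{i0}},\quad\psi_i^-=-\frac{z_0-z_i}{z_0z_iv_{i0}^*},\quad\varphi_i^+=\frac{z_q+z_i}{z_qz_iv_{iq}},\quad\varphi_i^-=\frac1{z_iv_{iq}^*}.\tag{18}$$

The Born amplitudes are $M^\pm=\psi_\gamma^\pm+\varphi_\gamma^\pm$. Thus $M^+=zk/(p\Delta)$ and $M^-=\bar z(M^+)^*$, and $\sum|M|^2/z$ reproduces (4).

With a gluon the amplitude is $T^gT^RA_1+T^RT^gA_2$, where $T^R$ is the generator of the Reggeon and

$$A_1=J_q+\varphi_g\psi_\gamma+E,\qquad A_2=J_0+\varphi_\gamma\psi_g-E .\tag{19}$$

In $J_q$ both bosons are emitted after the Reggeon vertex, and in $J_0$ both are emitted before it. In $E$ the Reggeon couples to the gluon.

For two $+$ helicities the sum over orderings cancels the three-particle propagators, leaving

$$J_q=\frac{z_0}{z_qz_\gamma z_gv_{\gamma q}v_{gq}},\qquad J_0=\psi_\gamma^+\psi_g^+,\qquad E=\frac1{z_qz_\gamma v_{\gamma0}v_{\gamma q}} .$$

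Hence

$$A_1^{++}=\frac{k}{z_qz_\gamma z_gv_{\gamma0}v_{\gamma q}v_{gq}},\qquad A_2^{++}=\frac{-k}{z_qz_\gamma z_gv_{\gamma0}v_{\gamma q}v_{g0}}.\tag{20}$$

In the same way $A_{1,2}^{--}=(z_q/z_0)(A_{1,2}^{++})^*$.

For opposite helicities, let $i$ be the $+$ boson and $j$ the $-$ boson. The contact terms are absorbed by the identities

$$(v_i^*-v_{q+j}^*)\,\varphi_j^-+\frac1{z_q+z_j}=v_{iq}^*\varphi_j^-,\qquad(v_j-v_{0-i})\,\psi_i^++\frac1{z_0-z_i}=v_{j0}\psi_i^+,$$

where $q+j$ and $0-i$ label the intermediate quark lines. We obtain

$$\begin{aligned}J_q&=\frac{(z_0v_{j0}-k)\,\varphi_i^++z_0v_{iq}^*\,\varphi_j^-}{(k_q+k_\gamma+k_g)^2},\\[4pt]J_0&=\frac{(z_qv_{iq}+k)^*\,\psi_j^-+z_qv_{j0}\,\psi_i^+}{(k_0-k_\gamma-k_g)^2},\\[4pt]E&=\frac{\varphi_\gamma+\psi_\gamma}{(k_0-k_q-k_\gamma)^2}\times\begin{cases}z_gv_{g0}-k&\text{for }g^-,\\(z_gv_{gq}-k)^*&\text{for }g^+.\end{cases}\end{aligned}\tag{21}$$

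The denominators follow from (1). All the amplitudes vanish at $k=0$, as gauge invariance requires.

The colour sum, taken over the four boson helicity configurations, is

$$\Sigma=\sum\Big[\frac N2\big(|A_1|^2+|A_2|^2\big)-\frac1{2N}|A_1+A_2|^2\Big].$$

Since the rules are rational in the $z_i$, the same expression describes both channels:

$$\begin{aligned}{\cal R}_q&=\frac{\Sigma}{z\xi}&&\text{with }(z_0,v_0)=(1,0),\quad(z_g,v_g)=(\xi,l/\xi),\\{\cal R}_g&=\frac{\Sigma}{2C_Fz}&&\text{with }(z_0,v_0)=(-\xi,l/\xi),\quad(z_g,v_g)=(-1,0).\end{aligned}\tag{22}$$

In the second line $(\xi,l)$ refers to the outgoing antiquark. The prefactors come from the phase space and the colour averages.

To describe the singular limits we put $y=1-\xi$, $\zeta=\xi/\bar z$, $v=(k-p)/\bar z$ and $\kappa=l-\xi v$.

For $l\to0$ we have $A_2\to\psi_gM$, and for $\kappa\to0$ we have $A_1\to\varphi_gM$. For a soft $+$ gluon, $A_1\to M/\kappa$ and $A_2\to-M/l$. For $\xi\to0$ at fixed $l$, both $A_1$ and $-A_2$ tend to $M(k-l)\,k/[l(k-l)]$. In the last two limits the factor multiplying $M$ is conjugated for a $-$ gluon. Therefore

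$${\cal R}_q\Theta_3\to\begin{cases}C_F\dfrac{1+y^2}{\xi|l|^2}\,\dfrac{B(z/y,k)}y,&l\to0,\\[10pt]C_F\dfrac{1+(1-\zeta)^2}{\xi|\kappa|^2}\,B,&\kappa\to0,\\[10pt]\dfrac B\xi\Big[\dfrac{2C_F}{|l|^2}+\dfrac{2C_F}{|\kappa|^2}+\dfrac2N\dfrac{l\cdot\kappa}{|l|^2|\kappa|^2}\Big],&l\sim\xi\to0,\\[10pt]H/\xi,&\xi\to0\text{ at fixed }l .\end{cases}\tag{23}$$

Following the subtraction method [20], we introduce

$$\begin{aligned}S_q={}&\frac{C_F}\xi\,\frac{\theta(|k|-|l|)}{|l|^2}\Big[\frac{1+y^2}yB(z/y,k)-4B\Big]\\&+\frac{C_F}\xi\,\frac{\theta(|k|-|\kappa|)}{|\kappa|^2}\big[1+(1-\zeta)^2\big]B+\frac2N\,\frac{v\cdot\kappa}{|l|^2|\kappa|^2}\,B .\end{aligned}\tag{24}$$

Using $\xi v=l-\kappa$ and $2N=4C_F+2/N$, one sees that $H/\xi+S_q$ reproduces all four limits in (23).

No other region gives a divergence:

- The pole at $v_{\gamma0}=0$ is excluded by $p\neq0$.
- The pole at $v_{\gamma q}=0$ and the timelike three-particle pole are excluded by (7), unless the quark is soft.
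- The region $z_q\to0$ produces only logarithms of $z_q$, which are integrable.
- The two spacelike propagators cannot vanish for positive fractions. For example, $(k_0-k_q-k_\gamma)^2=-|k-l|^2-\xi(z|v_\gamma|^2+z_q|v_q|^2)$.
- At large $l$ the amplitudes fall as $|l|^{-2}$, since they vanish at $k=0$, and $S_q$ falls as $|l|^{-3}$.

Thus ${\cal R}_q\Theta_3-H/\xi-S_q$ can be integrated in four dimensions. The same is true of $(H-H_0)\ln(\bar z\sqrt{s_0}/|l|)$, where

$$H_0=2NB\,\frac{\theta(|k|-|l|)}{|l|^2}.$$

The subtracted terms must be integrated in $4-2\epsilon$ dimensions. There the two collinear numerators in (24) acquire the usual extra terms $-\epsilon\xi^2$ and $-\epsilon\zeta^2$. To the order needed, the basic integrals are

$$\int_l\frac{\theta(|k|-|l|)}{|l|^2}=-\frac{c_\Gamma{\cal P}}\epsilon,\qquad\int_l\frac{v\cdot\kappa}{|l|^2|\kappa|^2}=\frac{c_\Gamma}{\epsilon\,\xi}\Big(\frac{\mu^2}{\xi^2|v|^2}\Big)^\epsilon .$$

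The second follows from $2\xi\,v\cdot\kappa=|l|^2-|\kappa|^2-\xi^2|v|^2$ and the transverse bubble integral.

Write $f\otimes B=\int_z^1(dy/y)f(y)B(z/y,k)$ and $L=\ln(|k-p|^2/|k|^2)$, and share the term $-4B$ in (24) equally between the two collinear terms. In units of $c_\Gamma{\cal P}$ the four contributions are

$$\begin{aligned}\text{initial state:}&\quad-\frac1\epsilon P_{qq}\otimes B+\frac{C_F}\epsilon\Big(\frac32+2\ln\bar z\Big)B+C_F(1-y)\otimes B,\\\text{final state:}&\quad C_F\Big(\frac3{2\epsilon}+\frac12\Big)B,\\\text{last term of (24):}&\quad-\frac{e^{-\epsilon L}}{N\epsilon^2}\,B,\\H_0\text{ term:}&\quad N\Big(\frac1{\epsilon^2}-\frac1\epsilon\ln\frac{\bar z^2s_0}{|k|^2}\Big)B,\end{aligned}\tag{25}$$

where $P_{qq}=C_F[(1+y^2)/(1-y)]_+$.

The gluon channel has no soft or rapidity divergence. It is singular only when the antiquark or the quark is collinear with the incoming gluon. In the first case $A_2\to\psi_gM$, with $\psi_g^+=-\xi/l$ and $\psi_g^-=y/l^*$. The singularity is therefore removed by

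$$S_g(\xi,l)=P_{qg}(y)\,\frac{B(z/y,k)}y\,\frac{\theta(|k|-|l|)}{|l|^2},\qquad P_{qg}=\tfrac12\big[y^2+(1-y)^2\big].\tag{26}$$

The second case follows by charge conjugation. With the $(4-2\epsilon)$-dimensional kernel $P_{qg}-\epsilon\,y(1-y)$, each term integrates to $c_\Gamma{\cal P}\,[-P_{qg}/\epsilon+y(1-y)]\otimes B$.

## 6. The NLO vertex for DIS + photon production

We now add (16) and (25), using $\ln c=L-\ln\bar z$. The double poles cancel, and so do the single poles that multiply $C_F$, $L$ and $\ln s_0$. The coefficient of $\ln\bar z/\epsilon$ is

$$N+\frac1N+2C_F-2N=0 .$$

The remaining poles are $\beta_0B/2\epsilon$ and those proportional to the splitting functions. They are exactly the poles removed by the $\overline{\rm MS}$ renormalization of the coupling and of the parton distributions. We obtain

$$\begin{aligned}h_q^{(1)}={}&B\Big[\frac{\beta_0}2\ln\frac{\mu_R^2}{|k|^2}+\Big(\frac{85}{18}+\frac{\pi^2}2\Big)N-\frac59n_f-\frac{15}2C_F-\frac{L^2}{2N}+W\Big]\\&+\Big[P_{qq}\ln\frac{|k|^2}{\mu_F^2}+C_F(1-y)\Big]\otimes B+\int\frac{d^2l}\pi\,(H-H_0)\ln\frac{\bar z\sqrt{s_0}}{|l|}\\&+\int_0^{\bar z}d\xi\int\frac{d^2l}\pi\Big[{\cal R}_q\Theta_3-\frac H\xi-S_q\Big],\end{aligned}\tag{27}$$

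$$\begin{aligned}h_g^{(1)}={}&2\Big[P_{qg}\ln\frac{|k|^2}{\mu_F^2}+y(1-y)\Big]\otimes B\\&+\int_0^{\bar z}d\xi\int\frac{d^2l}\pi\Big[{\cal R}_g\Theta_3-S_g(\xi,l)-S_g(\bar z-\xi,\,k-p-l)\Big].\end{aligned}\tag{28}$$

Inserted in (2), these give the DIS + $\gamma$ structure functions at NLL accuracy. They contain no regulator or slicing parameter. As in any NLO distribution with cuts, they have integrable logarithmic singularities where the Born configuration lies on the edge of a cut.

The scale ambiguities of the leading logarithmic result are now removed to this order. The $\mu_R$ term compensates the running of the coupling in front of (2), and the $\mu_F$ terms compensate the evolution of $q+\bar q$. For the energy scale we find

$$\frac{\partial}{\partial\ln s_0}\,\frac{h_q}{|k|^2}=\frac12\,\frac{N\alpha_S}\pi\int\frac{d^2l}{\pi|l|^2}\Big[\frac{B(z,k-l)}{|k-l|^2}-\theta(|k|-|l|)\frac{B(z,k)}{|k|^2}\Big].\tag{29}$$

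This is half the leading order BFKL kernel acting on the Born vertex. Together with the equal contribution from $I_i$, it cancels the explicit $s_0$ dependence of (3).

The vertex also depends on the helicity of the incoming quark. Real emission cannot produce such a dependence, because reversing all the helicities only conjugates the tree amplitudes. In the loop it comes from products of the imaginary part of a function with the imaginary part of its coefficient, the mechanism known from $T$-odd asymmetries at fixed order [21].

In configuration I every function with a complex coefficient is real. In configuration II we have $a<0$, and

$${\rm Im}\,L_0(a)=-\frac\pi{1-a},\qquad{\rm Im}\,L_1(a)=-\frac\pi{(1-a)^2},\qquad{\rm Im}\,{\rm Ls}(c,a)=\pi\ln\frac{1-a}c .$$

From (11) and (15), a quark or antiquark of helicity $\pm$ therefore has $W\to W\pm W_T$ in (27), where

$$W_T=-\frac{\pi\bar z^2}{1+\bar z^2}\,{\rm Im}\,\sigma\,\Big\{N\big(\eta+\eta^2\,{\rm Re}\,\sigma\big)+\frac1N\Big[\eta^2\,{\rm Re}\,\sigma-2\,{\rm Re}\,\rho\,\big(\eta+\ln(1-\eta)\big)\Big]\Big\}.\tag{30}$$

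Here $\sigma=1-\rho=\Delta/(\bar zp)$ and $\eta=a_1/(a_1+c)$.

Since ${\rm Im}\,\sigma\propto\sin(\phi_p-\phi_k)$, this term drops out of the azimuthally averaged structure functions. It can couple to the $\cos2\phi$ correlation between $k$ and the lepton plane. For a longitudinally polarized proton it then gives a $\sin2(\phi_\gamma-\phi_e)$ asymmetry, proportional to $\alpha_S\sum_qe_q^2(\Delta q+\Delta\bar q)$. The spin dependence sits in the forward vertex, so this asymmetry is not suppressed by a power of $x$.

## 7. Discussion

Equations (27) and (28) supply the ingredient that was missing for an NLL description of the DIS + $\gamma$ process of ref. [3]. They compensate the dependence on the three scales at this order, and they include scattering on the gluons of the proton, which the leading order vertex omits. The loop correction requires only the dilogarithms in (11) and (15). Because the vertex does not depend on the other end of the gluon chain, it applies equally to a forward photon and a backward jet in hadron collisions.

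The calculation takes from the literature NLL factorization, the five-point amplitude of ref. [16], the elastic quark amplitude and vertex, and the function $\Phi_i$. When $\Phi_i$ is built from an impact factor calculated in another rapidity scheme, that impact factor must first be converted to the scheme of Section 2.

We have not evaluated (2) numerically, so we make no statement about the size of the correction at HERA or at a future collider. Our result also assumes the smooth cone (7). A fixed cone that admits a finite hadronic energy collinear with the photon would need photon fragmentation at NLO, which we have not treated.

## References

[1] E. A. Kuraev, L. N. Lipatov and V. S. Fadin, Sov. Phys. JETP 45 (1977) 199; I. I. Balitsky and L. N. Lipatov, Sov. J. Nucl. Phys. 28 (1978) 822.

[2] A. H. Mueller, Nucl. Phys. B (Proc. Suppl.) 18C (1990) 125.

[3] J. Kwieciński, S. C. Lang and A. D. Martin, "Deep inelastic events containing a forward photon as a probe of small $x$ dynamics", DTP/96/26 (1996).

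[4] V. S. Fadin and L. N. Lipatov, Phys. Lett. B429 (1998) 127; M. Ciafaloni and G. Camici, Phys. Lett. B430 (1998) 349.

[5] I. Balitsky and G. A. Chirilli, arXiv:1009.4729 and arXiv:1207.3844; J. Bartels, D. Colferai, S. Gieseke and A. Kyrieleis, hep-ph/0208130.

[6] J. Bartels, D. Colferai and G. P. Vacca, Eur. Phys. J. C24 (2002) 83; C29 (2003) 235.

[7] D. Yu. Ivanov and A. Papa, arXiv:1202.1082. Their $\epsilon$ has the opposite sign to ours.

[8] D. Yu. Ivanov and A. Papa, arXiv:1205.6068.

[9] M. Fucilla, J.-P. Lansberg, M. Nefedov, L. Szymanowski and S. Wallon, arXiv:2601.04142.

[10] P. Taels, arXiv:2308.02449.

[11] T. Altinoluk, N. Armesto, A. Kovner, M. Lublinsky and E. Petreska, arXiv:1802.01398; T. Altinoluk, R. Boussarie, C. Marquet and P. Taels, arXiv:1810.11273.

[12] E. P. Byrne, arXiv:2312.15051.

[13] A. van Hameren, L. Motyka and G. Ziarko, arXiv:2205.09585; E. Blanco, A. Giachino, A. van Hameren and P. Kotko, arXiv:2212.03572.

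[14] V. S. Fadin and R. Fiore, Phys. Lett. B440 (1998) 359; V. S. Fadin, R. Fiore, M. G. Kozlov and A. V. Reznichenko, hep-ph/0602006.

[15] S. Frixione, Phys. Lett. B429 (1998) 369.

[16] A. Signer, hep-ph/9507442, in the conventions of Z. Kunszt, A. Signer and Z. Trócsányi, hep-ph/9405386.

[17] Z. Kunszt, A. Signer and Z. Trócsányi, Nucl. Phys. B411 (1994) 397.

[18] V. S. Fadin and V. E. Sherman, JETP Lett. 23 (1976) 548.

[19] J. B. Kogut and D. E. Soper, Phys. Rev. D1 (1970) 2901.

[20] S. Frixione, Z. Kunszt and A. Signer, Nucl. Phys. B467 (1996) 399; S. Catani and M. H. Seymour, Nucl. Phys. B485 (1997) 291.

[21] B. Pire and J. P. Ralston, Phys. Rev. D28 (1983) 260; J. G. Körner, B. Melić and Z. Merebashvili, hep-ph/0002302.
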